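\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{question}[thm]{Question}

\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\bc}{\bar c}
\newcommand{\bd}{\bar d}
\newcommand{\be}{\bar e}
\newcommand{\sea}{\mathfrak C}
\newcommand{\s}{\mathfrak s}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\rest}{\upharpoonright}
\newcommand{\nf}{\downarrow}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Ksat}{K^{\mathrm{sat}}}
\newcommand{\Ksatp}[1]{K^{#1\text{-sat}}}
\DeclareMathOperator{\Aut}{Aut}
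\DeclareMathOperator{\gtp}{gtp}
\DeclareMathOperator{\gS}{gS}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\id}{id}

\title[Independence without shortness]{Independence in tame abstract elementary classes without shortness or type-locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct forking for types of arbitrary length in superstable abstract elementary classes (AECs). We work in ZFC and assume only amalgamation and tameness for types of single elements.

\begin{thm}[Independence from tameness]
Let $K$ be a $\mu$-tame, $\mu$-superstable AEC with amalgamation, and let $\lambda$ be the least fixed point of the beth function above $\mu$. The saturated models of size at least $\lambda$ carry a symmetric independence relation on arbitrary sets, with extension, uniqueness, and superstable local character. For every $\nu\ge\lambda$, the good frame on the saturated models of size $\nu$ is $\omega$-successful.
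\end{thm}

It follows that an eventually categorical AEC with amalgamation satisfies, on a tail, all of Vasey's axioms for a fully good class except the witness property for sets. No locality hypothesis is needed for this. If there is no measurable cardinal, the exception is unavoidable. We also show that dense type-locality can be deleted from Vasey's theorem with no change to its conclusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A good frame says when a single element is independent from a model. To amalgamate models freely, one needs the same notion for infinite tuples. Vasey obtained it in ZFC from strong locality assumptions:

\begin{fact}[Theorem 15.1(1) in \cite{Vas16}]\label{source}
Let $K$ be an AEC with amalgamation that is fully $(<\kappa)$-tame and short, and densely type-local above $\kappa$. Suppose that $K$ is $\mu$-superstable and $\kappa=\beth_\kappa>\mu$. Then $\Ksatp{\nu}$ is fully good for $\nu=(\mu^{<\kappa_r})^{+7}$, where $\kappa_r$ is the least regular cardinal $\ge\kappa$.
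\end{fact}

Being \emph{fully good} \cite[\S8]{Vas16} asks for a relation $A\nf_M B$ with base monotonicity, disjointness, symmetry, existence, extension, uniqueness, local character, continuity along chains of models, and the \emph{witness property}: independence of a set follows from independence of its small subsets. Parts (2) and (3) of Vasey's theorem start instead from strong superstability and from categoricity. He asks whether shortness can be weakened and whether type-locality is needed \cite[Questions 15.4, 15.5]{Vas16}.

Shortness is used there to produce uniqueness triples. The other known method for tame superstable classes is a diamond principle. Shelah's weak diamond argument gives uniqueness triples in $\nu$ from $2^\nu<2^{\nu^+}$ (see \cite[Appendix E]{Vas17} and also \cite{BJ}). Shelah and Vasey \cite{SV24} obtain uniqueness of amalgams in all finite dimensions, using the weak generalized continuum hypothesis or a strongly compact cardinal. A recent preprint of OpenAI \cite{OAI} proves the eventual categoricity conjecture in ZFC. It develops independence and higher amalgamation on the way, but it assumes categoricity in unboundedly many cardinals and gives no explicit threshold.

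We remove shortness, type-locality, the set-theoretic hypotheses, and categoricity together.

\medskip\noindent\textbf{Theorem \ref{main}.}
Let $K$ be a $\mu$-tame, $\mu$-superstable AEC with amalgamation, and let $\lambda$ be least such that $\mu<\lambda=\beth_\lambda$.
\begin{enumerate}
\item On the saturated models of size at least $\lambda$ there is an independence relation for types of arbitrary length. It has base monotonicity, disjointness, symmetry, transitivity, existence, extension, uniqueness, and the local character of a good independence relation.
\item For every $\nu\ge\lambda$, the good frame on the saturated models of size $\nu$ is $\omega$-successful.
\item If $K$ is categorical in all $\nu\ge\lambda$, then on $K_{>\lambda}$ the relation has full model continuity, and independence of models is decided by finite tuples.
\end{enumerate}
\medskip

By (3), the locality hypotheses disappear from the eventually categorical case (Corollary \ref{main-categ}). The only axiom lost is the witness property for sets. This cannot be repaired in ZFC, as an example in Section \ref{sec-example} shows. If shortness is kept, nothing is lost:

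\medskip\noindent\textbf{Theorem \ref{main-short}.}
All three parts of \cite[Theorem 15.1]{Vas16} hold without dense type-locality.
\medskip

Our result is incomplete in one case. For a class that is neither short nor categorical, we only treat saturated bases, and we only get full model continuity within a fixed cardinal $\nu^{+3}$. See Question \ref{open}.

The heart of the paper is Theorem \ref{lifting}: for a suitable Ehrenfeucht-Mostowski (EM) functor, every automorphism of the boundary of a cube extends to the whole cube. The main new step is a commutator argument (Lemma \ref{commutator}) that uses only the failure of the order property. It takes the place of the weak diamond.

Several other ingredients are borrowed. Trading dimension for cardinality goes back to \cite{She83}, and the back-and-forth at a cardinal of countable cofinality to \cite{Cha68}. The preprint \cite{OAI} also lifts boundary maps at such cardinals and then moves up; its overview describes a different route, through isolation and a tree argument. Higher amalgamation was derived from low-dimensional hypotheses for quasiminimal classes in \cite{BHHKK}. Our face-by-face induction was suggested by Moore's proof that simplicial groups are Kan complexes. Lemma \ref{hanf} is Shelah's proof of weak tameness \cite[II.2.3]{She99}, applied to a boundary.

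Section \ref{sec-prelim} collects background. Section \ref{sec-bounded} proves the lifting theorem for maps that respect a filtration, and Section \ref{sec-sym} removes that restriction. Sections \ref{sec-indep} and \ref{sec-dom} develop the independence relation. Section \ref{sec-loc}, which can be read separately, deals with type-locality. The main theorems are in Section \ref{sec-main} and the example in Section \ref{sec-example}.

\section{Preliminaries}\label{sec-prelim}

Undefined terms are as in \cite{Vas16}. We write $h(\theta):=\beth_{(2^\theta)^+}$ and abbreviate $A\cup B$ to $AB$. The following is in force through Section \ref{sec-dom}.

\begin{hypothesis}\label{hyp}
$K$ is a $\mu$-tame, $\mu$-superstable AEC with amalgamation, and $\lambda$ is least such that $\mu<\lambda=\beth_\lambda$.
\end{hypothesis}

We replace $K$ by $K_{\ge\mu}$. Put $\lambda_0:=h(\mu)$ and $\lambda_{m+1}:=h(\lambda_m)$, so that $\lambda=\sup_{m<\omega}\lambda_m$. The letter $\theta$ denotes a cardinal in $[\lambda_0,\lambda)$.

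\begin{fact}\label{facts}\
\begin{enumerate}
\item\label{f-ss} \cite[10.8, 10.10]{Vas16}, \cite{VV17} $K$ has joint embedding and no maximal models, and is stable in every $\nu\ge\mu$. For $\nu>\mu$, the class $\Ksatp{\nu}$ is an AEC with L\"owenheim-Skolem-Tarski number $\nu$. Limit models of size $\nu$ are saturated, and two limit models over $M\in K_\nu$ are isomorphic over $M$.
\item\label{f-frame} \cite[10.8]{Vas16} There is a type-full good $(\ge\mu^+)$-frame on $\Ksatp{\mu^+}$.
\item\label{f-op} \cite[\S4]{She99}, \cite[\S2]{Vas16} $K$ does not have the $\theta$-order property of length $h(\theta)$.
\item\label{f-em} \cite{GV17} (uniform solvability) There are $\mu'\in(\mu,\lambda_0)$ and an EM blueprint $\Phi$ of size $\mu'$ such that $\mathrm{EM}(I,\Phi)$ is a saturated model of $K$ whenever $|I|\ge\mu'$.
\item\label{f-univ} \cite[II.1.16]{She09} If $\seq{M_i:i\le\nu}$ is increasing continuous in $K_\nu$ and each $M_{i+1}$ realizes all of $\gS(M_i)$, then $M_\nu$ is universal over $M_0$.
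\end{enumerate}
\end{fact}

We work in a monster model $\sea$. A map is \emph{elementary} if it extends to an automorphism of $\sea$. We write $\ba\equiv_A\bb$ if $\ba$ and $\bb$ have the same Galois type over $A$. To \emph{fix} a set means to fix it pointwise. The verb ``fork'' refers to the frame in (\ref{f-frame}).

\begin{lem}\label{converge}
Let $\chi=h(\theta)$, and let $\ba$ and $\be_\alpha$ ($\alpha<\chi+\chi$) have length at most $\theta$. Suppose that the sequence of the $\be_\alpha$ is \emph{indiscernible}, meaning that all its subsequences of order type $\chi$ have the same type. If $\gtp(\ba\be_\alpha)$ is $p$ for all $\alpha<\chi$ and $q$ for all $\alpha\ge\chi$, then $p=q$.
\end{lem}
\begin{proof}
For $\gamma<\chi$, the first $\gamma$ terms followed by the second half form a subsequence of order type $\chi$. Send it to the first half by an automorphism, and let $\ba_\gamma$ be the image of $\ba$. Then $\gtp(\ba_\gamma\be_\alpha)$ is $p$ for $\alpha<\gamma$ and $q$ for $\gamma\le\alpha<\chi$. If $p\ne q$, the tuples $\ba_\gamma\be_\gamma$ contradict Fact \ref{facts}(\ref{f-op}).
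\end{proof}

\begin{defin}
A \emph{blueprint} is a functor $F$ from linear orders and their embeddings to $\Ksatp{\mu^+}$ that preserves directed colimits and sends finite orders to models of size at most $\lambda_0$. For $S\subseteq Z$ we regard $F(S)$ as a submodel of $F(Z)$. The blueprint is \emph{rich} if:
\begin{enumerate}
\item $F(S)\cap F(T)=F(S\cap T)$ for $S,T\subseteq Z$.
\item $F(Z)$ realizes all of $\gS(F(S))$ whenever $S\subsetneq Z$.
\end{enumerate}
\end{defin}

If $F$ is rich, each $a\in F(Z)$ lies in $F(v)$ for a least finite $v$, its \emph{support}. The support of a set is the union of the supports of its elements. An order isomorphism between subsets of $Z$ induces an elementary map, which we denote by the same letter.

\begin{lem}\label{rich-exists}
There is a rich blueprint.
\end{lem}
\begin{proof}
Let $F(Z):=\mathrm{EM}(\mu'+Z\times\omega,\Phi)$. Products are always ordered lexicographically.

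For (1), suppose $a=t(\bar x)=t'(\bar y)$, with $\bar x$ from $\mu'+S\times\omega$ and $\bar y$ from $\mu'+T\times\omega$. Consider the least entry of $\bar x\bar y$ outside $\mu'+(S\cap T)\times\omega$. It can be moved down into that set without changing the order type of $\bar x\bar y$, so the equation persists. The entry occurs in only one of the two tuples, so the value is still $a$. Repeat until no such entry is left.

For (2), take $w\in Z\setminus S$ and $p\in\gS(F(S))$. Lengthen $\{w\}\times\omega$ until the EM model is $\|F(S)\|^+$-saturated, and realize $p$ there. The realization uses finitely many indices from the lengthened block, and these can be moved back into $\{w\}\times\omega$.
\end{proof}

\begin{remark}\label{rich-rmk}
Let $F$ be rich.
\begin{enumerate}
\item\label{r-univ} Suppose that $S\subseteq Z$ and $|Z\setminus S|=|Z|\ge\lambda_0$. Add the points of $Z\setminus S$ one at a time and use Fact \ref{facts}(\ref{f-ss}),(\ref{f-univ}). This shows that $F(Z)$ is saturated of size $|Z|$ and realizes every type of length at most $|Z|$ over $F(S)$. If $|S|=|Z|$, it is limit over $F(S)$.
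\item\label{r-fin} For each $p\in\gS(F(S))$ there is a finite $v\subseteq S$ such that $p$ does not fork over $F(v)$. This follows from local character and transitivity, by induction on $|S|$.
\end{enumerate}
\end{remark}

\section{Lifting bounded automorphisms}\label{sec-bounded}

\begin{hypothesis}
$F$ is a rich blueprint.
\end{hypothesis}

\subsection{Cubes}

Let $R=\bigcup_{m<\omega}R^m$ be an increasing union, where $R^m$ is a $\lambda_m^+$-saturated dense linear order without endpoints, of size $2^{\lambda_m}$. A subset of $R$ is \emph{bounded} if it lies in some $R^m$. (The word never refers to the ordering.) A bijection is \emph{bounded} if both it and its inverse preserve bounded sets. We use two standard properties freely:
\begin{itemize}
\item A linear order of size at most $\lambda_m$ that extends $T\subseteq R^m$ embeds into $R^m$ over $T$.
\item An order isomorphism between bounded subsets of $R$ extends to a bounded automorphism of $R$. This follows from the first property by back and forth.
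\end{itemize}

Choose $c:\Q\to[\omega]^{<\omega}$ with every fiber dense. Let $\Lambda:=\Q\times\Z$ and $X:=\Lambda\times R$. The copies of $R$ in $X$ are its \emph{blocks}. The \emph{central} block $(\gamma,0)$ has \emph{color} $c(\gamma)$, and the other blocks have color $\emptyset$.

For $Z\subseteq X$, let $Z^m:=Z\cap(\Lambda\times R^m)$. For finite $s\subseteq\omega$, let $Z_s$ be the set of points of $Z$ whose color is contained in $s$, and define $\Lambda_s$ likewise. A \emph{complex} is a finite family $\I\subseteq[\omega]^{<\omega}$ closed under subsets. Put
\[
Y_s(Z):=F(Z_s),\qquad Y_\I(Z):=\bigcup_{t\in\I}Y_t(Z),\qquad \partial_s(Z):=\bigcup_{t\subsetneq s}Y_t(Z).
\]
We omit $Z$ when $Z=X$.

A subset of $F(X)$ is \emph{bounded} if it lies in some $F(X^m)$. A map is \emph{locally elementary} if its restrictions to bounded sets are elementary. In this section, $\Aut(Y_\I(Z))$ is the group of bounded permutations of $Y_\I(Z)$ that restrict to an automorphism of $Y_t(Z)$ for each $t\in\I$. Our goal is:

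\begin{thm}\label{bounded-lifting}
Every $f\in\Aut(\partial_s)$ extends to a bounded automorphism of $Y_s$.
\end{thm}

We will also need some suborders of $X$.

\begin{defin}
$X[m,+]$ is obtained from $X$ by deleting the points $(\gamma,1,r)$ with $r$ below all of $R^m$. Symmetrically, $X[m,-]$ omits the points $(\gamma,-1,r)$ with $r$ above all of $R^m$. These orders and $X$ itself are the \emph{truncations}.
\end{defin}

Both $X[m,\pm]$ contain $X^m$. Both are preserved when an automorphism of $R$ fixing $R^m$ is applied to any collection of blocks.

\subsection{Two local lemmas}

\begin{lem}[The commutator lemma]\label{commutator}\
\begin{enumerate}
\item Every $f\in\Aut(\partial_s)$ is locally elementary.
\item Fix $\theta$ and a bounded tuple $\bd$ from $Y_s$ with support $U$. For all large $m$ the following holds, where $W:=X[m,+]$ and $V:=U\cup(\Q\times\{0,1\}\times R^m)$. If $f\in\Aut(\partial_s(W))$ fixes $\partial_s(V)$, then $f(\bb)\equiv_{\bd}\bb$ for every bounded $\bb$ from $\partial_s(W)$ of length at most $\theta$.
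\end{enumerate}
\end{lem}
\begin{proof}
We prove (2) first. Let $U'$ be the part of $U$ outside the central blocks. For $j<\omega$ and $u\subseteq s$, put
\[
V(j):=U'\cup(\Q\times\{0\}\times R^j)\cup(\Q\times\{1\}\times R^m),\qquad A_u:=\bigcup_{i\in u}Y_{s\setminus\{i\}}(W).
\]
Call $Y_{s\setminus\{i\}}(W)$ \emph{face $i$}. It suffices to prove the following with $u=s$ and $k=|s|$.

\smallskip\noindent\underline{Claim.} For all $u,k,\theta,j$ there is $j'\ge j$ such that the following holds for every $m\ge j'$ with $U\subseteq X^m$. Suppose that $f\in\Aut(A_u)$ fixes $A_u\cap F(V(j'))$ and is nontrivial on at most $k$ faces. Then $f(\bb)\equiv_{\bd}\bb$ for all bounded $\bd$ from $Y_s(V(j))$ and $\bb$ from $A_u$ of length at most $\theta$.
\smallskip

We use induction on $|u|$, and within it on $k$. There is nothing to prove if $u=\emptyset$ or $k=0$. Otherwise let $\chi:=h(\theta)$ and choose $j\le j_0\le j_1\le j'$ so that:
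\begin{itemize}
\item $j_0$ works for $(u,k-1,\theta,j)$.
\item $\lambda_{j_1}\ge\chi+|R^{j_0}|$.
\item $j'$ works for $(u\setminus\{i\},k,\chi,j_1)$, for every $i\in u$.
\end{itemize}

Let $f$ be nontrivial on face $i$. Write the given tuple from $A_u$ as $\ba\bb$, with $\ba$ in face $i$ and $\bb$ in $A_{u\setminus\{i\}}$. Let $S$ be the support of $\ba\bd\bb$, and $T$ its projection to $R$. Call a block \emph{moving} if its color contains $i$.

For $\alpha<\chi$, choose a bounded automorphism $\rho_\alpha$ of $R$ that sends $T\cup R^{j_0}$ into $R^{j_1}$, each image lying above the previous ones. Let $\sigma_\alpha$ act as $\rho_\alpha$ on the moving blocks and as the identity elsewhere.

For $\chi\le\alpha<\chi+\chi$, choose order embeddings $\rho_\alpha:T\to R^m$, each image lying above the previous ones and below every $r$ with some $(\gamma,1,r)\in S$. There is room: there are at most $\theta$ such $r$, and by the definition of $W$ each has a member of $R^m$ below it. Define $\sigma_\alpha$ on $S$ to send $(\gamma,0,r)$ to $(\gamma,1,\rho_\alpha(r))$ in the moving blocks, and to be the identity elsewhere.

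Every $\sigma_\alpha$ is increasing on $S$ and fixes $\ba$. Put
\[
\be_\alpha:=\sigma_\alpha(\bd)\,\sigma_\alpha(\bb),\qquad \be'_\alpha:=\sigma_\alpha(\bd)\,f(\sigma_\alpha(\bb)).
\]
The copies of the part of $S$ in a moving block are arranged consecutively, with no other index of the $\be_\alpha$ between them. Hence $\seq{\be_\alpha:\alpha<\chi+\chi}$ is indiscernible. This sequence is bounded, each $\sigma_\alpha(\bd)$ is in $Y_s(V(j_1))$, and each $\sigma_\alpha(\bb)$ is in $A_{u\setminus\{i\}}$. By the choice of $j'$, the sequence of the $\be'_\alpha$ has the same type, so it is indiscernible too.

Suppose $\alpha\ge\chi$. Then $\ba\be_\alpha$ lies in face $i$, where $f$ is elementary, and $f$ fixes $\sigma_\alpha(\bd)$. So
\[
f(\ba)\be'_\alpha\equiv\ba\be_\alpha\equiv\ba\bd\bb.
\]

Suppose $\alpha<\chi$, and let $g:=\sigma_\alpha^{-1}f\sigma_\alpha f^{-1}$. It is trivial on face $i$, because $\sigma_\alpha$ is. It is also trivial on each face where $f$ is trivial, and it fixes $A_u\cap F(V(j_0))$. By the choice of $j_0$, $g$ preserves the type of $f(\ba)f(\bb)$ over $\bd$. Applying $g$ and then $\sigma_\alpha$ gives
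\[
f(\ba)\,\bd\,f(\bb)\equiv f(\ba)\,\bd\,\sigma_\alpha^{-1}f\sigma_\alpha(\bb)\equiv f(\ba)\be'_\alpha.
\]
By Lemma \ref{converge}, $\ba\bd\bb\equiv f(\ba)\bd f(\bb)$. This proves the Claim.

For (1), run the same induction with $W=X$ and $\bd$ empty. The assumption that $f$ fixes a set served only to handle $\bd$, so it is dropped. For $\alpha\ge\chi$, take $\rho_\alpha$ into any $R^m$ with $T\subseteq R^m$ and $\lambda_m\ge\chi$.
\end{proof}

Write $\theta^*:=h(2^\theta)$.

\begin{lem}\label{hanf}
Let $\ba,\ba'$ be bounded tuples from $Y_s$ of length at most $\theta$. If $\ba\equiv_B\ba'$ for every bounded $B\subseteq\partial_s$ of size at most $\theta^*$, then $\ba\equiv_{\partial_s}\ba'$.
\end{lem}
\begin{proof}
Take a bounded $T\subseteq R$ of size at most $\theta$ with $\ba\ba'$ in $F(\Lambda_s\times T)$. For a linear order $J$, let $T(J)$ be $T$ with a copy of $J$ inserted in each of its at most $2^\theta$ cuts. Put $E(J):=F(\Lambda_s\times T(J))$ and $D(J):=\bigcup_{t\subsetneq s}F(\Lambda_t\times T(J))$.

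The order $T(\theta^*)$ embeds over $T$ into a bounded part of $R$. So some $N\ge E(\theta^*)$ has an automorphism $g$ that fixes $D(\theta^*)$ and sends $\ba$ to $\ba'$. Pick distinct $z_j\in N$ for $j<\theta^*$. Expand $N$ by $g$, by $g^{-1}$, and by the functions from Shelah's presentation theorem. For each $n<\omega$ and $x\in E(n)$, add also a function that sends $z_{j_0},\dots,z_{j_{n-1}}$ (with increasing indices) to the image of $x$ under $\ell\mapsto j_\ell$. The language has size at most $2^\theta$.

Morley's method gives a structure $N'$ generated by a sequence indexed by $R$, such that each increasing finite tuple has the quantifier-free type of an increasing tuple of the $z_j$. The reduct of $N'$ is in $K$, and $g^{N'}$ is an automorphism of it. The added functions define a map $E(R)\to N'$. By coherence it is a $K$-embedding on each $E(v)$ with $v$ finite, so it is a $K$-embedding. Under this embedding, $g^{N'}$ fixes $D(R)$ and sends $\ba$ to $\ba'$. Since $R$ embeds into $T(R)$ over $T$, we are done.
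\end{proof}

\subsection{Bases and realizations}

Part (2) of the commutator lemma is about a truncation. To bring it back to $X$, we use the following property, which will be proved by induction.

\begin{defin}
A truncation $W$ is \emph{large in $Y_\I$} if for all bounded $B\subseteq Y_\I(W)$ and $C\subseteq Y_\I$, some $g\in\Aut(Y_\I)$ fixes $B$ and sends $C$ into $Y_\I(W)$.
\end{defin}

\begin{lem}\label{large-iso}
Let $W$ be large in $Y_\I$ and let $B\subseteq Y_\I(W)$ be bounded. There is a bounded bijection $e:Y_\I\to Y_\I(W)$ that fixes $B$ and agrees on each bounded set with a member of $\Aut(Y_\I)$. In particular, $e:Y_t\cong Y_t(W)$ for $t\in\I$.
\end{lem}
\begin{proof}
Start with $C_0:=B$ and $g_0:=\id$. Put $C_{k+1}:=C_k\cup Y_\I(X^k)\cup g_k^{-1}[Y_\I(W^k)]$. Let $g_{k+1}:=g'g_k$, where $g'$ fixes $g_k[C_k]\cup Y_\I(W^k)$ and sends $g_k[C_{k+1}]$ into $Y_\I(W)$. Take $e:=\bigcup_k g_k\rest C_k$.
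\end{proof}

\begin{defin}
A \emph{$\theta$-base} for a tuple $\bd$ from $Y_s$ is a bounded $B\subseteq\partial_s$ such that $f(\bb)\equiv_{\bd}\bb$ whenever $f\in\Aut(\partial_s)$ fixes $B$ and $\bb$ is a bounded tuple from $\partial_s$ of length at most $\theta$.
\end{defin}

\begin{lem}\label{base}
Assume that all truncations are large in $\partial_s$, and let $W$ be one of them. Every bounded $\bd$ from $Y_s(W)$ has a $\theta$-base inside $\partial_s(W)$.
\end{lem}
\begin{proof}
We may assume that $\bd$ has length at most $\theta$. By left-right symmetry, we may also assume that $W$ is $X$ or some $X[m_0,-]$. Let $\chi:=h(\theta)$. Take $m$ and $V$ as in Lemma \ref{commutator}(2), with $\lambda_m\ge\chi$ and $V\subseteq X^m$. Then $V\subseteq W$. We show that $B:=\partial_s(V)$ is a $\theta$-base.

Use Lemma \ref{large-iso} to get $e:\partial_s\to\partial_s(X[m,+])$ fixing $\partial_s(X^m)$. By Lemma \ref{commutator}(1), $e$ is locally elementary. Let $\bb$ be bounded of length at most $\theta$. Applying Lemma \ref{commutator}(2) to $efe^{-1}$ gives
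\begin{equation}\label{e-inv}
e(f(\bb))\equiv_{\bd}e(\bb)\quad\text{whenever $f\in\Aut(\partial_s)$ fixes $B$.}
\end{equation}
It remains to show that $e(\bb)\equiv_{\bd}\bb$ for every such $\bb$.

Take a bounded $T\subseteq R$ of size at most $\theta$ with $\bb\bd$ in $F(\Lambda\times T)$. Divide $T\setminus R^m$ into classes according to their cuts over $R^m$. After adding points of $R^m$ to $T$, distinct classes lie in distinct cuts of $T_0:=T\cap R^m$. For each class $C$, choose an interval of $R^m$ that lies in the same cut of $T_0$ and entirely on one side of $C$. Lay down $\chi$ consecutive copies of $C$ in its own cut over $R^m$, proceeding toward that interval. Continue in the same direction with $\chi$ more copies inside the interval. All of this can be done in a bounded set.

Let $\rho_\alpha:T\to R$ fix $T_0$ and send each class to its $\alpha$th copy, and let it act on all blocks. The sequence $\seq{\rho_\alpha(\bb):\alpha<\chi+\chi}$ is indiscernible, hence so is its image under $e$. For $\alpha<\chi$, $\rho_\alpha$ extends to a bounded automorphism of $R$ fixing $R^m$, so $e(\rho_\alpha(\bb))\equiv_{\bd}e(\bb)$ by (\ref{e-inv}). For $\alpha\ge\chi$, we have $e(\rho_\alpha(\bb))=\rho_\alpha(\bb)\equiv_{\bd}\bb$. Now apply Lemma \ref{converge}.
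\end{proof}

\begin{lem}\label{realize}
Assume that all truncations are large in $\partial_s$. Let $f\in\Aut(\partial_s)$, and let $\bc,\bc',\bd$ be bounded tuples from $Y_s$ of length at most $\theta$.
\begin{enumerate}
\item Suppose that $f\cup(\bc\mapsto\bc')$ is locally elementary. Let $W$ be a truncation such that $\bc'$ is in $Y_s(W)$ and $f[B]\subseteq\partial_s(W)$ for some $\theta^*$-base $B$ for $\bc\bd$. Then $f\cup(\bc\bd\mapsto\bc'\bd')$ is locally elementary for some bounded $\bd'$ from $Y_s(W)$.
\item If $f\cup(\bc\mapsto\bc')$ is locally elementary, then it extends to a bounded automorphism of $Y_s$.
\item If $f$ fixes a $\theta^*$-base for $\bd$, then $f\cup\id_{\bd}$ is locally elementary.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $m_0$ such that $W$ is $X$ or $X[m_0,\pm]$. The \emph{trace} of a tuple is the projection to $R$ of the part of its support whose color is not $s$. Let $m$ be large.

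\smallskip\noindent\textbf{Step 1.} There is a bounded $\bd'$ from $Y_s(W)$, with trace in $R^m$, such that
\begin{equation}\label{level-m}
\bigl(f^{-1}\rest\partial_s(W^m)\bigr)\cup(\bc'\bd'\mapsto\bc\bd)\ \text{ is elementary.}
\end{equation}
Indeed, local elementarity gives such a tuple in $\sea$. By Remark \ref{rich-rmk}(\ref{r-univ}), its type over $Y_s(W^m)$ is realized in $Y_s(W^m\cup J)$, where $J$ consists of the points of $W^{m+1}$ of color $s$.

\smallskip\noindent\textbf{Step 2.} The tuple $\bc'\bd'$ has a $\theta^*$-base $B'\subseteq\partial_s(W^m)$ of size at most $\lambda_m$.

To see this, fix $m_1\ge m_0$ with $\lambda_{m_1}\ge\theta+|R^{m_0}|$, and a $\theta^*$-base $B_1\subseteq\partial_s(W)$ for all of $Y_s(W^{m_1})$. These do not depend on $m$, so we may assume $|B_1|+|R^{m_0}|\le\lambda_m$. Some bounded automorphism of $R$ fixing $R^{m_0}$, applied to all blocks, moves $\bc'\bd'$ into $Y_s(W^{m_1})$. The preimage of $B_1$ is a $\theta^*$-base for $\bc'\bd'$. Move it into $\partial_s(W^m)$ by a bounded automorphism of $R$ that fixes $R^{m_0}$ and the trace of $\bc'\bd'$, applied only to the blocks whose color is not $s$. This second map fixes $\bc'\bd'$, so the result is still a base.

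\smallskip\noindent\textbf{Step 3.} Let $\bb$ from $\partial_s$ be bounded of length at most $\theta^*$. There is $g\in\Aut(\partial_s)$ that fixes $B'\cup f[B]$ and sends $\bb$ into $\partial_s(W^m)$. To find it, first use largeness to send $\bb$ into $\partial_s(W)$. Then use a bounded automorphism of $R$ that fixes $R^{m_0}$ and the projection of the support of $B'\cup f[B]$. For large $m$, these form a subset of $R^m$ of size at most $\lambda_m$. Now
\[
\bc'\bd'\,\bb\ \equiv\ \bc'\bd'\,g(\bb)\ \equiv\ \bc\bd\,f^{-1}g(\bb)\ \equiv\ \bc\bd\,f^{-1}(\bb).
\]
The three equivalences hold because $g$ fixes $B'$, by (\ref{level-m}), and because $f^{-1}gf$ fixes $B$.

\smallskip\noindent\textbf{Step 4.} Repeat Steps 1--3 with $X$ in place of $W$ and any large $m'$ in place of $m$, obtaining $\bd''$. By Step 3 and Lemma \ref{hanf}, $\bc'\bd'\equiv_{\partial_s}\bc'\bd''$. So $\bd'$ satisfies (\ref{level-m}) with $X^{m'}$ in place of $W^m$. As $m'$ is arbitrarily large, (1) follows.

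\smallskip
(2) Apply (1) with $W=X$, alternately to $f$ and $f^{-1}$, so as to put each $Y_s(X^m)$ into the domain and the range. The bases exist by Lemma \ref{base}. Take the union after $\omega$ steps.

(3) By (1) and Lemma \ref{commutator}(1), $f\cup(\bd\mapsto\bd')$ is locally elementary for some bounded $\bd'$. For bounded $\bb$ from $\partial_s$ of length at most $\theta^*$, we have $\bd'f(\bb)\equiv\bd\bb\equiv\bd f(\bb)$. By Lemma \ref{hanf}, $\bd'\equiv_{\partial_s}\bd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded-lifting}]
By Lemmas \ref{commutator}(1) and \ref{realize}(2), it is enough to show that every truncation $W$ is large in every $Y_\I$. We use induction on $|\I|$, the empty complex being trivial.

Let $s$ be maximal in $\I$ and put $\I':=\I\setminus\{s\}$. By induction, all truncations are large in $Y_{\I'}$ and in $\partial_s$. Given $B$ and $C$, let $\bb$ and $\bc$ enumerate $B\cap Y_s$ and $C\cap Y_s$, and let $\theta$ bound their lengths. Take $\theta^*$-bases $B'\subseteq\partial_s(W)$ for $\bb$ and $C'$ for $\bb\bc$. Choose $g\in\Aut(Y_{\I'})$ that fixes $B'\cup(B\cap Y_{\I'})$ and sends $C'\cup(C\cap Y_{\I'})$ into $Y_{\I'}(W)$.

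Apply parts (3), (1), and (2) of Lemma \ref{realize}, in that order. They extend $g\rest\partial_s$ to a bounded automorphism of $Y_s$ that fixes $\bb$ and sends $\bc$ into $Y_s(W)$. Since $Y_s\cap Y_{\I'}=\partial_s$, its union with $g$ is the required map.
\end{proof}

\section{Symmetric blueprints}\label{sec-sym}

We use Theorem \ref{bounded-lifting} to build a blueprint whose index set can be reordered at will. After a suitable reordering, any boundary automorphism becomes bounded.

\begin{defin}
A blueprint $G$ is \emph{symmetric} if each bijection $\pi:Z\to Z'$ between linear orders lifts to an isomorphism $\hat\pi:G(Z)\cong G(Z')$ such that, for all $S\subseteq Z$, we have $\hat\pi[G(S)]=G(\pi[S])$, and $\hat\pi$ extends $G(\pi\rest S)$ if $\pi\rest S$ is increasing.
\end{defin}

\begin{thm}\label{sym-exists}
There is a rich symmetric blueprint.
\end{thm}
\begin{proof}
Start with a rich $F$ and keep the notation of Section \ref{sec-bounded}.

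\smallskip\noindent\textbf{Step 1.} To each bijection $\pi:s\to t$ between finite subsets of $\omega$ we assign a bounded isomorphism $\hat\pi:Y_s\cong Y_t$, so that:
\begin{enumerate}
\item[(a)] $\hat\pi$ extends the map assigned to $\pi\rest u$, for all $u\subseteq s$.
\item[(b)] The map assigned to $\pi'\pi$ is $\hat\pi'\hat\pi$ whenever $\pi$ or $\pi'$ is increasing.
\end{enumerate}

Proceed by induction on $n=|s|$. The maps assigned to the proper restrictions of $\pi$ glue to a bounded bijection $\partial\pi:\partial_s\to\partial_t$. The order $\Lambda_s$ consists of $\Q$ copies of $\Z$, each with at most one point of nonempty color, and every possibility occurs densely. So some order isomorphism $\Lambda_s\cong\Lambda_t$ changes colors according to $\pi$. Using it, Theorem \ref{bounded-lifting} shows that $\partial\pi$ extends to a bounded isomorphism $Y_s\cong Y_t$.

Choose such extensions for the increasing bijections $e_s:n\to s$ and for the permutations $\tau$ of $n$, taking the identity for the identity. For $\pi=e_t\tau e_s^{-1}$, put $\hat\pi:=\hat e_t\hat\tau\hat e_s^{-1}$. Then (b) is immediate, and (a) follows from (b) for smaller sets.

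\smallskip\noindent\textbf{Step 2.} If $s\subseteq t$, $w\notin t$, and $a\in Y_{s\cup\{w\}}$, then $\gtp(a/Y_t)$ does not fork over $Y_s$.

By Remark \ref{rich-rmk}(\ref{r-fin}), it does not fork over $F(v)$ for some finite $v\subseteq X_t$. A block $(\gamma,0)$ that meets $v\setminus X_s$ misses the support of $a$. Together with the block $(\gamma,1)$ it forms the union of the saturated orders $R^m+R^m$, which is homogeneous. So an automorphism of these two blocks moves the points of $v$ into the second one and fixes the support of $a$. Do this for each such $\gamma$, then use invariance and base monotonicity.

\smallskip\noindent\textbf{Step 3.} Build increasing sets $N_k\subseteq F(X)$, $k<\omega$, of size $\mu^+$ and closed under all the maps $\hat\pi^{\pm1}$. Given $N_k$, choose for each $s$ a saturated $M_{s,k}\le Y_s$ of size $\mu^+$ containing $N_k\cap Y_s$, and put it into $N_{k+1}$. For each $w\notin s$ and $p\in\gS(M_{s,k})$, also put into $N_{k+1}$ an element of $Y_{s\cup\{w\}}$ that realizes the nonforking extension of $p$ to $Y_s$.

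Let $G(s):=Y_s\cap\bigcup_kN_k=\bigcup_kM_{s,k}$. The maps $\hat\pi$ for increasing $\pi$ make $G$ a functor on finite linear orders. Extend it by directed colimits. It is a blueprint and it preserves intersections. By (a) and (b) it is symmetric.

It remains to realize a given $p\in\gS(G(S))$ in $G(S\cup\{w\})$, where $w\notin S$. The argument for Remark \ref{rich-rmk}(\ref{r-fin}) applies to any blueprint, so $p$ does not fork over $G(s)$ for some finite $s\subseteq S$. Identify $s\cup\{w\}$ with a subset of $\omega$. The type $p\rest G(s)$ does not fork over some $M_{s,k}$, so some $a\in G(s\cup\{w\})$ realizes its nonforking extension to $Y_s$. By Step 2 and transitivity, $\gtp(a/G(t))$ does not fork over $G(s)$ for any finite $t$ with $s\subseteq t\subseteq S$. Also $\gtp(a/G(S))$ does not fork over one such $G(t)$. By transitivity and uniqueness, $a$ realizes $p$.
\end{proof}

Fix a rich symmetric blueprint $G$. From now on, automorphisms are not required to be bounded.

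\begin{thm}[The lifting theorem]\label{lifting}
Let $n<\omega$ and $\nu\ge\lambda$. Let $Z$ be a linear order colored by the subsets of $n$, with $\nu$ points of each color. Let $Z_t$ be the set of points whose color is contained in $t$. Suppose that $f$ permutes $\bigcup_{t\subsetneq n}G(Z_t)$ and restricts to an automorphism of each of these models. Then $f$ extends to an automorphism of $G(Z)$.
\end{thm}
\begin{proof}
For $S\subseteq Z$, put $\partial S:=\bigcup_{t\subsetneq n}G(S\cap Z_t)$. Call $S$ \emph{closed} if $f[\partial S]=\partial S$. Unions of chains of closed sets are closed. Every $S$ lies in a closed set of size at most $|S|+\lambda_0$. We use induction on $\nu$, for all $n$ at once.

Let $\nu=\lambda$. Write $Z$ as an increasing union of closed sets $S^m$, where $S^m$ has $|R^m|$ points of each color. There is a color-preserving bijection $\pi:Z\to\Lambda_n\times R$ that sends each $S^m$ onto $\Lambda_n\times R^m$. Then $\hat\pi f\hat\pi^{-1}$ is bounded, and Theorem \ref{bounded-lifting}, applied to the blueprint $G$, extends it.

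Let $\nu>\lambda$. Write $Z$ as the union of a continuous chain $\seq{S_i:i<\nu}$ of closed sets, such that both $S_i$ and $S_{i+1}\setminus S_i$ have $|i|+\lambda$ points of each color. We build an increasing continuous chain of automorphisms $g_i$ of $G(S_i)$ extending $f\rest\partial S_i$. The induction hypothesis gives $g_0$. Given $g_i$, add $n$ to the color of each point of $S_{i+1}\setminus S_i$. The boundary of the resulting $(n+1)$-dimensional cube is $G(S_i)\cup\partial S_{i+1}$, and these two sets meet in $\partial S_i$. So the induction hypothesis extends $g_i\cup(f\rest\partial S_{i+1})$ to $g_{i+1}$. The union of the $g_i$ extends $f$.
\end{proof}

For squares, we also need sides that are bigger than the base.

\begin{cor}\label{square}
Let $S,I,J$ be disjoint subsets of a linear order, with $\lambda\le|S|\le\min(|I|,|J|)$. Let $f_1\in\Aut(G(SI))$ and $f_2\in\Aut(G(SJ))$ restrict to the same automorphism of $G(S)$. Then $f_1\cup f_2$ extends to an automorphism of $G(SIJT)$, where $T$ is a set of $|SIJ|$ new points. In particular, it is elementary.
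\end{cor}
\begin{proof}
If $|S|=|I|=|J|$, this is Theorem \ref{lifting} with $n=2$. Suppose $|J|>|S|$. Write $J$ as the union of a continuous chain $\seq{J_i:i<|J|}$ such that $J_0=\emptyset$, $|J_{i+1}\setminus J_i|=|SJ_i|$, and $f_2$ preserves $G(SJ_i)$. Starting from $T_0=\emptyset$ and $f_1$, build a continuous chain of automorphisms of $G(SIJ_iT_i)$ extending $f_2\rest G(SJ_i)$.

Each successor step is an instance of the corollary for the triple $(SJ_i,\ IT_i,\ J_{i+1}\setminus J_i)$. If $|I|=|S|$, these three sets have the same size. So the corollary holds whenever one side has the size of the base. In the general case, every successor step is of this kind.
\end{proof}

\section{Independence over saturated models}\label{sec-indep}

Let $\Ksat$ be the class of saturated models of size at least $\lambda$. By Remark \ref{rich-rmk}(\ref{r-univ}), we may take $\sea$ to be the value of $G$ at a very large order. We write $S,I,J$ for subsets of that order. Each $M\in\Ksat$ is conjugate to some $G(S)$.

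\begin{defin}
For $M\in\Ksat$, write $A\nf_M B$ if there are $g\in\Aut(\sea)$ and pairwise disjoint $S,I,J$ with $g[M]=G(S)$, $g[A]\subseteq G(SI)$, and $g[B]\subseteq G(SJ)$.
\end{defin}

Invariance, monotonicity, normality, symmetry, disjointness, and existence are immediate. Moreover, either side can be enlarged to a saturated model of any sufficiently large size.

\begin{lem}\label{chart}
Suppose that $M=G(S)$, $B\subseteq G(SJ)$, and $\ba\nf_M B$. Then some $\ba'\equiv_{MB}\ba$ lies in $G(SI)$ for some $I$ disjoint from $SJ$.
\end{lem}
\begin{proof}
We may assume that $J$ is disjoint from $S$. Let $g,S',I',J'$ witness independence. Enlarge $J,I',J'$, and choose $I$, so that all four have the same size, greater than $|MB|$. Since $G$ is symmetric, we may assume that $(S',I',J')=(S,I,J)$. By saturation, $g\rest M$ extends to an automorphism of $G(SI)$, and $g\rest MB$ extends to an automorphism of $G(SJ)$. By Corollary \ref{square}, these have a common extension $g'\in\Aut(\sea)$. Take $\ba':=g'^{-1}g(\ba)$.
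\end{proof}

\begin{lem}\label{invariant}
Let $M\le N$ be in $\Ksat$, with $\|M\|+|A|<\|N\|$. Suppose that $f\cup\id_A$ is elementary for every automorphism $f$ of $N$ fixing $M$. Then $A\nf_M B$ for every $B\subseteq N$ with $|B|<\|N\|$.
\end{lem}
\begin{proof}
By uniqueness of saturated models over $M$, we may assume that $M=G(S)$ and $N=G(SJ)$, with $S\cap J=\emptyset$. Some permutation $\pi$ of $SJ$ fixes $S$ and moves the rest of the support of $B$ off the support of $A$. Then $A\nf_M\hat\pi[B]$ by definition, and $\hat\pi\cup\id_A$ is elementary.
\end{proof}

\begin{prop}\label{basic}
Let $M\le M'$ be in $\Ksat$.
\begin{enumerate}
\item Extension: if $\ba\nf_M B$ and $B\subseteq C$, then $\ba'\nf_M C$ for some $\ba'\equiv_{MB}\ba$.
\item Uniqueness: if $\ba\nf_M B$, $\ba'\nf_M B$, and $\ba\equiv_M\ba'$, then $\ba\equiv_{MB}\ba'$.
\item Base monotonicity and transitivity: $A\nf_M M'B$ if and only if $A\nf_M M'$ and $A\nf_{M'}B$.
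\item Local character: $A\nf_{M_0}M$ for some $M_0\le M$ in $\Ksat$ of size at most $|A|+\lambda$.
\item For an element $a$, we have $a\nf_M M'$ if and only if $\gtp(a/M')$ does not fork over $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that $M=G(S)$.
\begin{enumerate}
\item Apply Lemma \ref{chart} with $C\subseteq G(SJ)$.
\item By Lemma \ref{chart}, we may assume that both tuples lie in $G(SI)$, with $I$ large. Some automorphism of $G(SI)$ over $M$ sends one to the other. Apply Corollary \ref{square}, with the identity on $G(SJ)$.
\item From left to right, enlarge $M'B$ to a large saturated $N$ with $A\nf_M N$. By symmetry and uniqueness, the hypothesis of Lemma \ref{invariant} holds for $M$, hence also for $M'$. From right to left, take $A'\equiv_{M'}A$ with $A'\nf_M M'B$. Then $A'\nf_{M'}B$, so $A'\equiv_{M'B}A$.
\item Take $M_0=G(S_0)$, where $S_0\subseteq S$ contains the part of the support of $A$ that lies in $S$.
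\item A realization of the nonforking extension of $\gtp(a/M)$ to a large saturated $N\ge M'$ satisfies the hypothesis of Lemma \ref{invariant}. Now use uniqueness for both notions.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{chains}
Let $\seq{M_i:i<\delta}$ be increasing in $\Ksat$, with union $M_\delta$.
\begin{enumerate}
\item Long transitivity: suppose that this chain and $\seq{N_i:i<\delta}$ are increasing continuous, $M_i\le N_i$, and $N_i\nf_{M_i}M_{i+1}$ whenever $i+1<\delta$. Then $N_0\nf_{M_0}M_\delta$.
\item Chain local character: if $\delta$ is an infinite regular cardinal and $|A|<\delta$, then $A\nf_{M_i}M_\delta$ for some $i<\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
In (2), pass to a cofinal subchain whose sizes are constant or strictly increasing. Its unions at limits below $\delta$ are then saturated. So by base monotonicity, we may assume in both parts that the chain is continuous.

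There is a continuous chain $\seq{N_i^*:i<\delta}$ of saturated models such that $M_i\le N_i^*$ and $N_i^*\nf_{M_i}M_{i+1}$. Their sizes can be taken strictly increasing, and greater than $|\delta|$ and the size of the union of all the given models. To get it, build the $N_i^*$ together with a copy of $\seq{M_i:i<\delta}$, using extension to place the copy of $M_{i+1}$. At the end, move the copy of $M_\delta$ back by an automorphism.

(1) Take $f_0:N_0\to N_0^*$ over $M_0$. Given $f_i:N_i\to N_i^*$ over $M_i$, the map $f_i\cup\id_{M_{i+1}}$ is elementary by uniqueness. By saturation it extends to $f_{i+1}:N_{i+1}\to N_{i+1}^*$. Taking unions at limits, we find that $f_0\cup\id_{M_\delta}$ is elementary. In the same way, each automorphism of $N_0^*$ over $M_0$ extends to automorphisms of the $N_i^*$ over $M_i$. By Lemma \ref{invariant}, $M_\delta\nf_{M_0}f_0[N_0]$, and (1) follows.

(2) By uniqueness of saturated models, we may assume that $N_i^*=G(S_i)$ for a continuous chain of sets $S_i$. The support of $A$ meets $\bigcup_jS_j$ inside some $S_i$, so $M_\delta\nf_{N_i^*}A$. By (1), $M_\delta\nf_{M_i}N_i^*$. Apply transitivity.
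\end{proof}

\section{Domination}\label{sec-dom}

\begin{defin}
Let $M\le N$ be in $\Ksat$. A tuple $\ba$ from $N$ \emph{dominates} $N$ over $M$ if $\ba\nf_M B$ implies $N\nf_M B$, for every $B$.
\end{defin}

The next proof follows \cite[Proposition 4.22]{MS90} and \cite[Lemma 11.12]{Vas16}, with supports replacing the witness property.

\begin{lem}\label{dominate}
For $M\in\Ksat$ and finite $\ba$, there is a saturated $N$ of size $\|M\|$ that is dominated by $\ba$ over $M$.
\end{lem}
\begin{proof}
Suppose not, and let $\nu:=\|M\|$. As in Proposition \ref{basic}(4), find $M^-$ of size $\nu$ such that $M$ is limit over $M^-$ and $\ba\nf_{M^-}M$. Any other model with these two properties is conjugate to $M$ over $M^-\ba$, so the lemma fails for it too.

We build continuous chains $M_i\le N_i$, $i<\nu^+$, of saturated models of size $\nu$, such that:
\begin{enumerate}
\item $M_0=M$, $\ba$ is in $N_0$, and $\ba\nf_{M^-}M_i$.
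\item $M_{i+1}$ is limit over $M_i$.
\item $N_i\nf_{M_i}M_{i+1}$ fails.
\end{enumerate}
At limits, use chain local character and transitivity. Given $M_i$ and $N_i$, there is a saturated $P$ of size greater than $\nu$ such that $\ba\nf_{M_i}P$ holds and $N_i\nf_{M_i}P$ fails. Choose $M_{i+1}\le P$ limit over $M_i$ with $N_i\nf_{M_{i+1}}P$. Transitivity gives (3).

The union of the $M_i$ is saturated, so we may assume it is $G(S)$. The union of the $N_i$ lies in some $G(SI)$ with $I\cap S=\emptyset$. Write $S$ as a continuous increasing union of sets $S_i$ of size $\nu$. For club many $i$ we have $M_i=G(S_i)$ and $N_i\subseteq G(S_iI)$. This contradicts (3).
\end{proof}

We now derive finite character from categoricity. Independent sequences are used much as in \cite[III.5]{She09} and \cite{JS13}.

\begin{hypothesis}
For the rest of this section, $K$ is categorical in every $\nu\ge\lambda$. Thus $\Ksat=K_{\ge\lambda}$.
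\end{hypothesis}

Let $M\le L$. A sequence of finite tuples is \emph{free over $(M,L)$} if $\ba\nf_M L\bc$ whenever $\ba$ is a term and $\bc$ is a finite union of earlier terms. By repeated use of Lemma \ref{chart}, this says that any finitely many terms, together with $L$, can be moved to have pairwise disjoint supports outside $S$, where $M=G(S)$. So freeness does not depend on the order of the terms. Also, a sequence that is free over $(M,M)$ is free over $(M,L)$ exactly when $\bc\nf_M L$ for every finite union $\bc$ of terms.

\begin{lem}\label{free}
Let $\seq{\ba_j:j<\alpha}$ be free over $(M,L)$. There is a continuous chain $\seq{L_k:k\le\alpha}$ such that $L_0=L$, $\ba_k$ is in $L_{k+1}$, and $\seq{\ba_j:k\le j<\alpha}$ is free over $(M,L_k)$.
\end{lem}
\begin{proof}
Let $L_{k+1}$ be dominated by $\ba_k$ over $L_k$. If $\bc$ is a finite union of later terms, then $\ba_k\nf_{L_k}\bc$. Hence $\bc\nf_{L_k}L_{k+1}$, and so $\bc\nf_M L_{k+1}$. At limits, use chain local character and transitivity.
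\end{proof}

\begin{lem}\label{one-side}
Let $M\le P$ be in $K_{>\lambda}$ and let $\bb$ be finite. If $\bb\nf_M\bc$ for all finite $\bc$ from $P$, then $\bb\nf_M P$.
\end{lem}
\begin{proof}
Choose $M_0\le M$ and $P_0\le P$ of size $\lambda$, with $M_0\le P_0$, $\bb\nf_{M_0}M$, and $\bb\nf_{P_0}P$. By saturation, there are increasing $P_k\le P$ of size $\lambda$, for $k<\lambda^+$, and tuples $\bb_k\equiv_{P_k}\bb$ in $P_{k+1}$. By transitivity, $\bb\nf_{M_0}\bc$ for all finite $\bc$ from $P$. So the $\bb_k$ are free over $(M_0,M_0)$.

Take the chain of Lemma \ref{free}. For some $k$ we have $P_0\nf_{L_k}L_{k+1}$. Since $\bb_k\nf_{M_0}L_k$, this gives $\bb_k\nf_{M_0}P_0$. Hence $\bb\nf_{M_0}P_0$, then $\bb\nf_{M_0}P$, and finally $\bb\nf_M P$.
\end{proof}

A \emph{tower over $M$} is a continuous chain $\seq{N_j:j\le\alpha}$ with $N_0=M$, together with elements $a_j$ such that $a_j\nf_M N_j$ and $a_j$ dominates $N_{j+1}$ over $N_j$.

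\begin{lem}\label{tower}
For every set $A$, some tower over $M$ has $A\subseteq N_\alpha$.
\end{lem}
\begin{proof}
Fix a nonalgebraic $p\in\gS(M)$ with no nonalgebraic forking extension. There is such a type over some model of size $\|M\|$, and hence over $M$. Otherwise we could build an $\omega$-chain of forking extensions, and an upper bound for it \cite[Chapter 11]{Bal09} would violate local character.

Whenever $M\le N<N'$, some element of $N'\setminus N$ realizes $p$. This is the usual Vaughtian pair argument. If $\|N'\|>\|N\|$, use saturation. Otherwise let $\nu:=\|N\|$. Any two extensions of $M$ of size $\nu$ are isomorphic over a model of size $\mu^+$ over which $p$ does not fork. So a counterexample can be copied $\nu^+$ times along a continuous chain starting at $N$. The union omits the nonforking extension of $p$ to $N$, although it is saturated.

Now let $N$ be the top of a tower and let $c\notin N$. Take $N'$ dominated by $c$ over $N$, and $a\in N'\setminus N$ realizing $p$. Then $a\nf_M N$. By domination and disjointness, $a\nf_N c$ fails. Extend the tower using $a$. The type of $c$ over the new top forks over $N$. By local character, $c$ enters the tower after finitely many such steps. Treat the elements of $A$ one at a time.
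\end{proof}

\begin{thm}\label{finite-char}
Let $M\le M_1$ and $M\le M_2$ be in $K_{>\lambda}$. If $\ba\nf_M\bb$ for all finite $\ba$ from $M_1$ and $\bb$ from $M_2$, then $M_1\nf_M M_2$.
\end{thm}
\begin{proof}
Take a tower over $M$ with $M_1\le N_\alpha$. Move it over $M_1$ so that $N_\alpha\nf_{M_1}M_2$. By Lemma \ref{one-side} and transitivity, $\bb\nf_M N_\alpha$ for all finite $\bb$ from $M_2$. By the same lemma, $\ba\nf_M M_2$ for all finite $\ba$ from $N_\alpha$. So the $a_j$ are free over $(M,M_2)$.

We build a continuous chain of models $N_j'\ge N_j$, with $N_0'=M_2$, such that $N_j'\nf_{N_j}N_{j+1}$ and $\seq{a_k:k\ge j}$ is free over $(M,N_j')$. Long transitivity then gives $M_2\nf_M N_\alpha$.

Limit stages are as in Lemma \ref{free}. Given $N_j'$, apply that lemma with $a_j$ listed last. We get $L\ge N_j'$ that contains $a_k$ for all $k>j$ and satisfies $a_j\nf_M L$. By domination, $N_{j+1}\nf_{N_j}L$. In particular $N_{j+1}\nf_{N_j}N_j'$ and $N_{j+1}\nf_{N_j'}L$. Choose $N_{j+1}'$ containing $N_{j+1}N_j'$ with $N_{j+1}'\nf_{N_j'}L$. By transitivity, the remaining $a_k$ are free over $(M,N_{j+1}')$.
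\end{proof}

\section{Extension without type-locality}\label{sec-loc}

In \cite{Vas16}, type-locality is used only at the limit stages of Lemma 14.13, to identify the restriction of a limit of types. These are types of models that contain their own bases. If one keeps track of embeddings instead, no identification is needed. In this section $\nf$ is an abstract relation.

\begin{lem}\label{no-loc}
Let $K'$ be an AEC with a monster model, all of whose models have size at least $\nu:=\LS(K')$. Let $\nf$ be an independence relation on $K'$ for types of arbitrary length, with transitivity, uniqueness, and full model continuity. Assume:
\begin{enumerate}
\item For $M^0\le M^1$ and $A\subseteq M^1$, there are $N^0\le N^1$ of size at most $|A|+\nu$ with $N^\ell\le M^\ell$ and $A\cap M^\ell\subseteq N^\ell$ for $\ell=0,1$, and $N^1\nf_{N^0}M^0$.
\item If $M^0\le M^1$, $M^0\le M^2$, and $\|M^1\|=\nu$, then some embedding $f$ of $M^1$ over $M^0$ satisfies $f[M^1]\nf_{M^0}M^2$.
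\end{enumerate}
Then (2) holds for $M^1$ of any size.
\end{lem}
\begin{proof}
Use induction on $\|M^1\|>\nu$. Write $M^0$ and $M^1$ as unions of continuous chains $M_i^0\le M_i^1$ of size less than $\|M^1\|$, with $M_i^1\nf_{M_i^0}M^0$. This uses (1) at successors and full model continuity at limits. We build an increasing continuous chain of embeddings $f_i$ of $M_i^1$ over $M_i^0$, such that $f_i[M_i^1]\nf_{M_i^0}M^2$.

The induction hypothesis gives $f_0$. At a limit $i$, including the final stage, the union is a $K'$-embedding that fixes $M_i^0$. Its image is independent by full model continuity.

Given $f_i$, the induction hypothesis gives an embedding $g$ of $M_{i+1}^1$ over $M_{i+1}^0$ with $g[M_{i+1}^1]\nf_{M_{i+1}^0}M^2$. By invariance, $g[M_i^1]\nf_{M_i^0}M_{i+1}^0$. By transitivity, $g[M_i^1]\nf_{M_i^0}M^2$. By uniqueness, some automorphism $g'$ fixing $M^2$ satisfies $g'g\supseteq f_i$. Put $f_{i+1}:=g'g$.
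\end{proof}

\section{The main theorems}\label{sec-main}

\begin{thm}\label{main}
Let $K$ be a $\mu$-tame, $\mu$-superstable AEC with amalgamation, and let $\lambda$ be least such that $\mu<\lambda=\beth_\lambda$.
\begin{enumerate}
\item The saturated models of size at least $\lambda$ carry a $(<\infty,\ge\lambda)$-independence relation with base monotonicity, disjointness, symmetry, transitivity, existence, extension, and uniqueness. Its locality cardinals are $\kappa_\alpha=|\alpha|^++\aleph_0$ and $\bar\kappa_\alpha=|\alpha|^++\lambda^+$.
\item For $\nu\ge\lambda$, the type-full good frame $\s_\nu$ on the saturated models of size $\nu$ is $\omega$-successful. The saturated models of size $\nu^{+3}$ carry a fully good $(\le\nu^{+3},\nu^{+3})$-frame.
\item Suppose that $K$ is categorical in all $\nu\ge\lambda$. Then on $K_{>\lambda}$ the relation in (1) has full model continuity, and two models are independent over a common submodel as soon as their finite tuples are.
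\end{enumerate}
\end{thm}
\begin{proof}\
\begin{enumerate}
\item By Propositions \ref{basic} and \ref{chains}.
\item By Lemma \ref{dominate}, each nonalgebraic type over a saturated $M\in K_\nu$ is represented by a triple $(a,M,N)$ in which $a$ dominates $N$. By Proposition \ref{basic}(2),(5), this is a uniqueness triple. So every $\s_\nu$ is weakly successful.

The rest is as in \cite[11.15--11.21]{Vas16}. By \cite[Theorem 7.8]{Jar16}, for a weakly successful frame in a tame class with amalgamation, Shelah's ordering $\le^{\mathrm{NF}}_{\nu^+}$ on saturated models is just $\le$. Hence $\s_\nu$ is successful, and its successor frame is $\s_{\nu^+}$. Iterating, $\s_\nu$ is $\omega$-successful. By \cite[Theorem 12.16]{Vas16}, the third successor of an $\omega$-successful frame extends to a fully good frame for long types.
\item Finite character is Theorem \ref{finite-char}. For continuity, suppose that $M_i^1\nf_{M_i^0}M_i^2$ along continuous chains of limit length $\delta$. Let $\ba$ be a finite tuple from $M_\delta^1$. For large $i$, it lies in $M_i^1$ and satisfies $\ba\nf_{M_i^2}M_\delta^2$. Then $\ba\nf_{M_i^0}M_\delta^2$, so $\ba\nf_{M_\delta^0}M_\delta^2$. Apply finite character.\qedhere
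\end{enumerate}
\end{proof}

\begin{cor}\label{main-categ}
Let $K$ be an AEC with amalgamation that is categorical in all high-enough cardinals. Let $\lambda$ be the least fixed point of the beth function above $\LS(K)$. Then $K_{\ge\lambda^+}$ has an independence relation that satisfies every axiom for being fully good, except possibly the witness property for sets. Independence of models has finite character.
\end{cor}
\begin{proof}
By \cite[Proposition 10.13]{Vas16}, some $K_{\ge\chi}$ with $\chi<h(\LS(K))$ has joint embedding and no maximal models. It is categorical in arbitrarily large successor cardinals. By \cite{She99} (see also \cite[Chapters 11, 14]{Bal09}), it is therefore categorical in all cardinals from $\mu:=h(h(\chi))$ on, and types over its saturated models are $h(\chi)$-tame. All models of size at least $\mu$ are saturated, so $K_{\ge\mu}$ is $\mu$-tame. It is $\mu$-superstable by \cite[Proposition 10.14]{Vas16}. Since $\mu<\lambda$, Theorem \ref{main} applies.
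\end{proof}

\begin{remark}
According to \cite{OAI}, categoricity in unboundedly many cardinals implies categoricity in all high-enough cardinals. With that result, Corollary \ref{main-categ} applies under the categoricity hypothesis of \cite[Theorem 0.2]{Vas16}. None of our proofs uses \cite{OAI}.
\end{remark}

\begin{thm}\label{main-short}
All three parts of \cite[Theorem 15.1]{Vas16}, and in particular Fact \ref{source}, hold without dense type-locality.
\end{thm}
\begin{proof}
That hypothesis serves only to prove extension for the relation built in \cite[\S14]{Vas16}. Without it, the relation already has transitivity, uniqueness, and full model continuity \cite[Lemmas 14.6, 14.7]{Vas16}. It satisfies (1) of Lemma \ref{no-loc} by \cite[Lemmas 4.7, 14.8]{Vas16}, and (2) by \cite[Hypothesis 14.1]{Vas16}. So it has independent amalgamation. Extension follows by \cite[Propositions 4.1, 4.3]{Vas16}.
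\end{proof}

\begin{question}\label{open}
Under Hypothesis \ref{hyp} alone, does the relation extend to all of $\Ksatp{\nu}$, for some $\nu$, keeping extension and uniqueness and gaining full model continuity?
\end{question}

\section{An example}\label{sec-example}

We show that the witness property has to be left out of Corollary \ref{main-categ}. The use of group extensions to defeat locality goes back to \cite{BS08}.

\begin{prop}
Assume that there is no measurable cardinal. There is an AEC $K$ with amalgamation that is categorical in all uncountable cardinals, diagonally tame, and densely type-local, but such that no $K_{\ge\nu}$ is fully good.
\end{prop}
\begin{proof}
A model consists of a set $P$, the free abelian group $V$ on $P$, and an exact sequence of abelian groups $0\to V\xrightarrow{\iota}E\to V\to0$. The ordering is substructure. The sequence splits, and a section over a submodel extends to the whole model. This gives the L\"owenheim-Skolem-Tarski axiom, amalgamation, and categoricity. It also shows that two extensions of $M$ have only one amalgam, up to equivalence, in which their sets $P$ are disjoint over $P^M$. Diagonal tameness and dense type-locality follow, using the submodels spanned by a subset of $P$ and a fixed section.

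Fix $\nu$ and put $\kappa:=\nu^+$. Let $H$ be $\Z^\kappa$ modulo the eventually zero functions, and let $1\in H$ be the class of the constant function. By \L o\'s's theorem \cite[Chapter III]{EM02}, every homomorphism $H\to\Z$ is zero. However, if $1\in H_0\subseteq H$ and $|H_0|\le\nu$, there is $\varphi:H_0\to\Z$ with $\varphi(1)=1$ that respects all equations $a+b=c$ in $H_0$. To get it, evaluate representatives at a late enough coordinate.

Take $M\in K_\nu$. Extend it to $N$ by adding to $P$ a point $e$ and points $x_a$ for $a\in H$. Let $\sigma$ be a section over $N$ extending one over $M$. Put
\[
A:=\{x_a:a\in H\}\cup\{\sigma(x_a+x_b-x_{a+b}):a,b\in H\}\cup\{\sigma(x_1)+\iota(e)\}.
\]

Every model $N'$ containing $A$ contains $e$. Indeed, $N'$ contains a lift $\sigma(x_a)+\iota(v_a)$ of each $x_a$. If $e\notin N'$, then sending $a$ to the coefficient of $e$ in $v_a$ defines a homomorphism $H\to\Z$ with $1\mapsto1$.

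On the other hand, each $A_0\subseteq A$ of size at most $\nu$ lies in some $N_0\ge M$ that omits $e$. Take $H_0$ containing the indices used in $A_0$, and adjoin to $M$ the elements $x_a$ and $\sigma(x_a)+\varphi(a)\iota(e)$ for $a\in H_0$.

Suppose that $K_{\ge\nu}$ has a fully good relation $\nf$. There is only one nonalgebraic type of an element of $P$ over $N_0$. So existence, extension, and disjointness give $e\nf_M N_0$. By symmetry and the witness property, $e\nf_M A$. By extension and disjointness, some model contains $A$ and omits $e$. This is a contradiction.
\end{proof}

Thus ZFC cannot prove a positive answer to \cite[Question 15.4]{Vas16}, which asks whether diagonal tameness can replace shortness with the conclusion unchanged.

\end{document}
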